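\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Least energy nodal solutions]{Least energy nodal solutions of Hamiltonian elliptic systems: existence and the optimal range for symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study least energy nodal solutions of
\[
-\Delta u=|x|^\beta|v|^{q-1}v,\quad -\Delta v=|x|^\alpha|u|^{p-1}u\quad\text{in }\Omega\subset\R^N,\qquad u=v=0\text{ on }\partial\Omega.
\]
Bonheure, Moreira dos Santos, Ramos and Tavares proved that they exist, and are foliated Schwarz symmetric in radial domains, when $\alpha,\beta\ge0$ and $(p,q)$ is superlinear and subcritical. We obtain both results for all subcritical $p,q>0$, and for singular weights up to the weighted critical hyperbola. In balls and annuli we prove existence also on the whole critical hyperbola, when the weights exceed an explicit threshold. The symmetry theorem, however, fails for every critical pair if $N\ge4$, and for every supercritical pair. For $N\ne3$ it therefore holds exactly in the subcritical range.
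\end{abstract}
\maketitle

\section{Introduction}

This paper deals with sign-changing solutions of the system
\begin{equation}\label{sys}
-\Delta u=|x|^\beta|v|^{q-1}v,\quad -\Delta v=|x|^\alpha|u|^{p-1}u\quad\text{in }\Omega,\qquad u=v=0\text{ on }\partial\Omega.
\end{equation}
Here $\Omega\subset\R^N$, $N\ge1$, is a smooth bounded domain, $p,q>0$ and $\alpha,\beta\in\R$. We write $a=|x|^\alpha$, $b=|x|^\beta$, we use odd powers such as $u^p=|u|^{p-1}u$, and we set
\[
\kappa=1-\frac1{p+1}-\frac1{q+1}=\frac{pq-1}{(p+1)(q+1)}.
\]
The pair $(p,q)$ is critical if $\kappa=2/N$, supercritical if $\kappa>2/N$, and subcritical if
\begin{equation}\label{H}\tag{H}
\kappa<\frac2N,\qquad\text{that is,}\qquad \frac1{p+1}+\frac1{q+1}>\frac{N-2}N.
\end{equation}
Our hypothesis on the weights is
\begin{equation}\label{W}\tag{W}
\begin{gathered}
\text{either $a$ and $b$ are bounded in $\Omega$, or}\\
0\in\Omega,\qquad \alpha,\beta>-N,\qquad \frac{N+\alpha}{p+1}+\frac{N+\beta}{q+1}>N-2.
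\end{gathered}
\end{equation}
The last inequality refers to the weighted critical hyperbola of \cite{FPR}.

Let $K$ be the Green operator of $-\Delta$ with Dirichlet conditions, and $G$ its kernel. A \emph{solution} is a pair $(u,v)\in L^{p+1}(\Omega,a\,dx)\times L^{q+1}(\Omega,b\,dx)$ with $u=K(bv^q)$ and $v=K(au^p)$. If the weights are bounded and $\kappa\le2/N$, these are the usual strong solutions, and they are classical. If $\kappa>2/N$, we require in addition that $u,v$ be bounded, hence classical. The energy of a classical solution is
\[
E(u,v)=\int_\Omega\Big(\nabla u\cdot\nabla v-\frac{a|u|^{p+1}}{p+1}-\frac{b|v|^{q+1}}{q+1}\Big)=\kappa\int_\Omega a|u|^{p+1}=\kappa\int_\Omega b|v|^{q+1},
\]
and the last two expressions define $E$ for every solution. A solution is \emph{nodal} if $u$, or equivalently $v$, changes sign. Least energy nodal solutions are those achieving
\[
c_{\rm nod}=\inf\{E(u,v):\ (u,v)\text{ is a nodal solution of }\eqref{sys}\}.
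\]

Bonheure, Moreira dos Santos, Ramos and Tavares \cite[Theorems 1.1 and 1.2]{BMRT} showed that $c_{\rm nod}$ is achieved, and that in radial domains the minimizers are foliated Schwarz symmetric, provided that \eqref{H} holds, $pq>1$ and $\alpha,\beta\ge0$. They minimize a dual functional on a nodal Nehari set, a construction which is tied to superlinearity. The sublinear and critical cases have since been treated under Neumann conditions \cite{ST,PST}, where all nontrivial solutions are nodal and the problem is one of ground states. Our first result covers all subcritical exponents for the Dirichlet problem.

\begin{theorem}\label{thm1}
Let $p,q>0$ and assume \eqref{H} and \eqref{W}. If $pq\ne1$, then $c_{\rm nod}$ is achieved. If $pq=1$, there is a smallest $\lambda>0$ for which the system with weights $\lambda a,\lambda b$ has a nodal solution.
\end{theorem}

When $pq=1$, the nodal solutions for this $\lambda$ will be called least energy nodal solutions too. For the single sublinear equation without weights, existence is proved in \cite{BMPTW}; see also \cite{BDF}. The point there is that nodal solutions cannot accumulate at the positive one, which follows from Hopf's lemma. Under \eqref{W} both components may be unbounded, and we need a Pohozaev identity to exclude small nodal regions around the origin.

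We turn to symmetry. By a \emph{radial domain} we mean a ball or an annulus centred at $0$, with $N\ge2$. A function is \emph{foliated Schwarz symmetric} with respect to a unit vector $e$ if it depends only on $|x|$ and $\theta=\arccos(e\cdot x/|x|)$, and is nonincreasing in $\theta$.

\begin{theorem}\label{thm2}
Let $\Omega$ be a radial domain, let $p,q>0$, and assume \eqref{H} and \eqref{W}. Then the components of any least energy nodal solution are foliated Schwarz symmetric with respect to the same vector. They are either both radial or both strictly decreasing in $\theta$.
\end{theorem}

For $pq<1$ this seems to be new even for the single equation. The symmetry theorem of \cite{BMPTW} uses the Morse index and requires a $C^1$ nonlinearity, which excludes sublinear powers. It is also shown there that $c_{\rm nod}$ can lie below the natural minimax level in nonradial domains. We avoid linearization altogether. By taking maxima of rotated copies of a solution we build a path along which the energy decreases, and we then polarize this path.

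On the critical hyperbola the Palais--Smale condition fails. For the H\'enon equation with critical or supercritical growth, solutions have been found within prescribed symmetry classes, see for instance \cite{BS,Serra}, and \cite{KMM} for nodal solutions in annuli. This does not tell whether the infimum over \emph{all} nodal solutions is achieved. We show that the weights make the set of solutions with bounded energy compact.

\begin{theorem}\label{thm3}
Let $\Omega$ be a radial domain, $N\ge3$, and let $(p,q)$ be critical. Assume that $\alpha,\beta\ge0$ satisfy
\begin{equation}\label{thr}
\alpha>\frac{N(p-q)}{2(q+1)},\qquad \beta>\frac{N(q-p)}{2(p+1)}.
\end{equation}
Then for each $E_0$ the set of solutions with $E\le E_0$ is compact in $C^1(\overline\Omega)^2$, and $c_{\rm nod}$ is achieved.
\end{theorem}

For $p=q$, \eqref{thr} just says that $\alpha,\beta>0$. For $q=1$ and $\beta=0$ we obtain a least energy nodal solution of the critical Navier problem $\Delta^2u=|x|^\alpha|u|^{8/(N-4)}u$ whenever $N\ge5$ and $\alpha>2N/(N-4)$.

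In contrast with existence, the symmetry does not survive beyond \eqref{H}.

\begin{theorem}\label{thm4}
Fix $N,p,q$ and consider one of the following situations:
\begin{enumerate}[i)]
\item $N\ge4$, $(p,q)$ is critical, $\Omega=B_1(0)$ and $\alpha=\beta=1/\ell$;
\item $N\ge3$, $(p,q)$ is supercritical, $\Omega=\{e^{-\ell}<|x|<e^\ell\}$, and
\[
\alpha=\tfrac{N-2}2(p+1)-N,\qquad \beta=\tfrac{N-2}2(q+1)-N.
\]
\end{enumerate}
If $\ell>0$ is small, then \eqref{sys} has a nodal solution whose energy is smaller than that of every nontrivial solution with a foliated Schwarz symmetric component.
\end{theorem}

In case i), least energy nodal solutions thus exist by Theorem \ref{thm3}, and none of them is foliated Schwarz symmetric. Since every pair is subcritical when $N=2$, Theorems \ref{thm1}, \ref{thm2} and \ref{thm4} give the following characterization.

\begin{corollary}\label{cor1}
Let $N\ge2$ and $pq\ne1$. If $N=3$, assume that $(p,q)$ is not critical. Then \eqref{H} holds if and only if, for every radial domain and all weights satisfying \eqref{W}, $c_{\rm nod}$ is achieved by a foliated Schwarz symmetric pair.
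\end{corollary}

If $p=q$ and $\alpha=\beta\ge0$, then $\int_\Omega|\nabla(u-v)|^2=-\int_\Omega a(u^p-v^p)(u-v)\le0$, so that $u=v$; cf.\ \cite[Theorem 1.5]{BMRT}. Our results therefore apply to the H\'enon equation.

\begin{corollary}
Consider $-\Delta u=|x|^\alpha|u|^{p-1}u$ in a radial domain $\Omega$, with $u=0$ on $\partial\Omega$.
\begin{enumerate}[i)]
\item If $0<p<1$ and $\alpha\ge0$, every least energy nodal solution is foliated Schwarz symmetric.
\item If $N\ge3$, $p=\frac{N+2}{N-2}$ and $\alpha>0$, least energy nodal solutions exist. If moreover $N\ge4$, $\Omega$ is a ball and $\alpha$ is large, none of them is foliated Schwarz symmetric.
\end{enumerate}
\end{corollary}

Some cases remain open. Corollary \ref{cor1} also holds for $N=3$ and $p=q=5$, by Pohozaev's nonexistence theorem, but we have not settled the other critical pairs in dimension three. We do not know whether $c_{\rm nod}$ is achieved for critical pairs when \eqref{thr} fails, or in Theorem \ref{thm4} ii). The conjecture of \cite{BMRT} that subcritical minimizers are nonradial is not discussed here.

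Theorem \ref{thm1} is proved in Section \ref{s2}, where we also set up the dual formulation, and Theorem \ref{thm2} in Section \ref{s3}. Section \ref{s4} contains the compactness argument behind Theorem \ref{thm3}, and Section \ref{s5} the proof of Theorem \ref{thm4}.

\section{Existence in the subcritical range}\label{s2}

We assume \eqref{H} and \eqref{W} in this section and the next. We use the dual method with the single unknown $z=bv^q$. Let
\[
X=L^{\frac{q+1}q}(\Omega,b^{-1/q}dx),\qquad Y=L^{p+1}(\Omega,a\,dx).
\]
We denote by $\|\cdot\|$ the norm of $X$ and by $S$ its unit sphere. For the pairing $\int_\Omega fg$ we have $X^*=L^{q+1}(\Omega,b\,dx)$ and $Y^*=L^{(p+1)/p}(\Omega,a^{-1/p}dx)$. Since $b\in L^{1+\eps}(\Omega)$ for some $\eps>0$, H\"older's inequality gives $X\subset L^s(\Omega)$ for some $s>1$. We put $\sigma_1=\frac{N+\alpha}{p+1}$, $\sigma_2=\frac{N+\beta}{q+1}$ and $z^\pm=\max\{\pm z,0\}$.

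\begin{lemma}\label{comp}
The operator $K:X\to Y$ is compact.
\end{lemma}
\begin{proof}
For bounded weights this follows from the compact embedding of $W^{2,(q+1)/q}(\Omega)$ in $L^{p+1}(\Omega)$. Otherwise, take $B_R\supset\Omega$ and let $\chi_j$, $j\ge0$, be the characteristic function of $\{2^{-j-1}<|x|/R\le2^{-j}\}$. Each $\chi_jK\chi_k$ is compact, for the same reason. Choose
\[
\max\{0,N-2\}<\mu<\min\{N,\ N(1-\kappa),\ \sigma_1+\sigma_2\}.
\]
Then $G(x,y)\le C|x-y|^{-\mu}$. We use H\"older's inequality if $|j-k|\ge2$, and Young's convolution inequality with scaling if $|j-k|\le1$, to get
\[
\|\chi_jK\chi_k\|_{X\to Y}\le C\,2^{-j\sigma_1-k\sigma_2+\mu\min\{j,k\}}.
\]
This is summable over $j,k\ge0$.
\end{proof}

The usual bootstrap shows that solutions are $C^2$ in $\overline\Omega\setminus\{0\}$, and in $\overline\Omega$ if the weights are bounded. Define
\[
Q(z)=\frac{\|Kz\|_Y}{\|z\|}>0\quad(z\ne0),\qquad Tz=b\,\big(K(a(Kz)^p)\big)^q.
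\]
The map $T:X\to X$ is odd, order preserving and homogeneous of degree $pq$. It sends weakly convergent sequences to strongly convergent ones. From $z\ge-z^-$ we get
\begin{equation}\label{neg}
(Tz)^-\le T(z^-),\qquad\text{hence}\qquad \|(Tz)^-\|\le C\|z^-\|^{pq}.
\end{equation}
We call $z\ne0$ a \emph{critical point} if $Tz$ is a positive multiple of $z$.

If $pq\ne1$, exactly one positive multiple of a critical point is a fixed point of $T$. Fixed points correspond to solutions through $z=bv^q$, $u=Kz$. For a nontrivial solution, $\|z\|^{(q+1)/q}=\|Kz\|_Y^{p+1}=E/\kappa$, and so
\begin{equation}\label{EQ}
E(u,v)=\kappa\,Q(z)^{-1/\kappa}.
\end{equation}
This is a decreasing function of $Q(z)$, whatever the sign of $\kappa$. If $pq=1$, critical points correspond in the same way to solutions with weights $\lambda a,\lambda b$, where $\lambda=1/Q(z)$. In every case, least energy nodal solutions correspond to the maximizers in
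\[
Q_{\rm nod}=\sup\{Q(z):\ z\text{ is a sign-changing critical point}\}.
\]
In place of a gradient flow we iterate $\widehat Tz=Tz/\|Tz\|$, which is Boyd's power method \cite{Boyd}. For $c>0$, let $S_c=\{z\in S:Q(z)\ge c\}$.

\begin{lemma}\label{iter}
For $z\in S$ we have $\|Tz\|\ge Q(z)^{q(p+1)}$. Moreover $Q(\widehat Tz)\ge Q(z)$, with equality only at critical points. The set $\widehat T(S_c)$ is relatively compact, and all accumulation points of an orbit $(\widehat T^nz)$ are critical.
\end{lemma}
\begin{proof}
Let $w=a(Kz)^p$ and $v=Kw$. Then $\|Tz\|=\|v\|_{X^*}^q$ and
\begin{equation}\label{chain}
Q(z)^{p+1}=\int_\Omega zv\le\|v\|_{X^*}=\int_\Omega v\,\widehat Tz=\int_\Omega wK\widehat Tz\le Q(z)^pQ(\widehat Tz).
\end{equation}
The first inequality is strict unless $z=\widehat Tz$. This proves the first two claims, and compactness follows from that of $T$. As $Q$ is monotone along an orbit, an accumulation point $y$ satisfies $Q(\widehat Ty)=Q(y)$.
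\end{proof}

The next lemma is essentially known, cf.\ \cite{Boyd,Dal}. We give a proof which allows singular weights.

\begin{lemma}\label{uniq}
If $pq\le1$, there is exactly one nonnegative critical point $z_1\in S$, and $\pm z_1$ are the only maximizers of $Q$ on $S$.
\end{lemma}
\begin{proof}
Lemma \ref{iter} provides a nonnegative critical point $z_1\in S$, and any such point is positive a.e. Put $u_1=Kz_1$ and $v_1=K(au_1^p)$. Then $v_1z_1dx=Q(z_1)^{p+1}d\pi$, where $d\pi=b^{-1/q}z_1^{(q+1)/q}dx$ is a probability measure. For $z=\phi z_1\in S$, Jensen's inequality gives $|Kz|^{p+1}\le u_1^pK(|\phi|^{p+1}z_1)$, strictly unless $\phi$ is constant. Since $p+1\le(q+1)/q$,
\[
Q(z)^{p+1}\le Q(z_1)^{p+1}\int_\Omega|\phi|^{p+1}d\pi\le Q(z_1)^{p+1}.
\]
Hence the maximizers are $\pm z_1$, and this determines $z_1$.
\end{proof}

We call a continuous path in $X\setminus\{0\}$ \emph{admissible} if it joins a nonpositive function to a nonnegative one. The following argument uses invariant neighbourhoods in the spirit of \cite{BLW}.

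\begin{proposition}\label{path}
For every admissible path $\gamma$ there is a sign-changing critical point $z$ with $Q(z)\ge\min_\gamma Q$.
\end{proposition}
\begin{proof}
Let $c=\min_\gamma Q$. After normalization, $\gamma$ lies in $S_c$. We first find a relatively open set $O\subset S_c$ which contains the nonnegative critical points in $S_c$, with $\widehat T(O)\subset O$ and $O\cap(-O)=\emptyset$.

If $pq>1$, take $O=\{z\in S_c:\|z^-\|<\eps\}$. For small $\eps$ it is invariant, by \eqref{neg} and Lemma \ref{iter}. If $pq\le1$, take
\[
O=\{z\in S_c:\ Q(z)>Q(z_1)-\eps,\ \|z-z_1\|<1\}.
\]
By the compactness of $K$ and the uniform convexity of $X$, maximizing sequences in $S$ are relatively compact. Thus $O$ shrinks to $\{z_1\}$ as $\eps\to0$, and it is invariant for small $\eps$ by the continuity of $\widehat T$.

The sets of those $t$ for which the orbit of $\gamma(t)$ enters $O$, respectively $-O$, are open and disjoint. By Lemma \ref{iter} each contains an endpoint. Hence some orbit avoids $O\cup(-O)$, and any of its accumulation points has the required properties.
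\end{proof}

When $pq<1$, we denote by $Z$ the positive fixed point of $T$ and by $(U,V)$ the associated solution.

\begin{lemma}\label{sub}
Let $pq<1$ and let $y\in X$ satisfy $y\le Ty$. Then $T^ny$ increases and converges in $X$ to a fixed point, and $y\le Z$. In particular, every solution satisfies $|u|\le U$ and $|v|\le V$.
\end{lemma}
\begin{proof}
The sequence is nondecreasing, and it is bounded because $\|Tz\|\le C\|z\|^{pq}$. So it converges to a fixed point. The same applies to $y^+\le T(y^+)$, and then the limit is $0$ or $Z$.
\end{proof}

\begin{proposition}\label{iso}
If a sequence of sign-changing critical points converges in $S$, its limit changes sign.
\end{proposition}
\begin{proof}
Suppose that $z_n\to z\ge0$. Then $z$ is critical, so $z>0$ a.e.

Let $pq\ge1$. Since $|\{z_n<0\}|\to0$, the functions $y_n=z_n^-/\|z_n^-\|$ tend weakly to $0$. By \eqref{neg}, $1\le C\|z_n^-\|^{pq-1}\|Ty_n\|\to0$, which is absurd.

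From now on $pq<1$. After scaling we have nodal solutions $(u_n,v_n)$ with $bv_n^q\to Z$ in $X$. Set
\[
f_n=a(U^p-u_n^p)\ge0,\qquad g_n=b(V^q-v_n^q)\ge0,\qquad \eps_n=\int_\Omega(f_n+g_n)>0,
\]
so that $U-u_n=Kg_n$ and $V-v_n=Kf_n$. By Lemma \ref{sub}, elliptic estimates and Hopf's lemma,
\begin{equation}\label{ratio}
u_n/U\to1,\quad v_n/V\to1\qquad\text{uniformly in }\Omega\setminus B_r,\text{ for each }r>0.
\end{equation}
For bounded weights this holds in all of $\Omega$, a contradiction. So $0\in\Omega$, and we reach the same contradiction whenever $u_n\to U$ or $v_n\to V$ uniformly. That is the case if $N\le2$, since $g_n\to0$ in $L^s$ for some $s>1$. We may thus assume $N\ge3$.

\medbreak
{\it Step 1} -- Behaviour at the origin. Take $R$ with $\Omega\subset B_{R/2}$, and let $(U_0,V_0)$ be the positive solution in $B_R$. It is radial by uniqueness, and Newton's theorem gives
\begin{equation}\label{newt}
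U_0(r)=c_N\int_{B_R}\big(\max\{r,|y|\}^{2-N}-R^{2-N}\big)\,bV_0^q\,dy,
\end{equation}
and likewise for $V_0$. Hence $U_0,V_0$ are decreasing and, for $r\le R/2$,
\begin{equation}\label{doub}
\begin{aligned}
U_0(r/2)&\le CU_0(r),&\qquad r^{2+\beta}V_0(r)^q&\le CU_0(r),\\
V_0(r/2)&\le CV_0(r),& r^{2+\alpha}U_0(r)^p&\le CV_0(r).
\end{aligned}
\end{equation}
By Lemma \ref{sub} the positive solution increases with the domain. In a small ball it is a rescaling of $(U_0,V_0)$. So \eqref{doub} gives $cU_0\le U\le U_0$ and $cV_0\le V\le V_0$ near $0$.

If $U_0$ is bounded, then $|y|^{2-N}bV_0^q$ is integrable by \eqref{newt}. The bound $K(g_n1_{B_r})\le C\int_{B_r}|y|^{2-N}bV_0^q$ and \eqref{ratio} then show that $u_n\to U$ uniformly. The same argument applies to $V_0$. We may therefore assume that
\begin{equation}\label{infty}
U(x)\to\infty\quad\text{and}\quad V(x)\to\infty\qquad\text{as }x\to0.
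\end{equation}

Choose $s\in(0,\sigma_1)$ and $t\in(0,\sigma_2)$ with $s+t=N-2$. By H\"older's inequality $|y|^{-t}bV_0^q$ is integrable. Dominated convergence in \eqref{newt} gives $r^sU_0(r)\to0$ as $r\to0$, and similarly $r^tV_0(r)\to0$. For $r\le R/2$ the numbers
\[
M_1=\sup_{\rho\le r}\frac{\rho^sU_0(\rho)}{r^sU_0(r)},\qquad M_2=\sup_{\rho\le r}\frac{\rho^tV_0(\rho)}{r^tV_0(r)}
\]
are thus finite. As $qt-\beta<s+2$, \eqref{doub} yields $bV_0^q\le CM_2^qr^sU_0(r)|y|^{-s-2}$ in $B_r$. Computing $U_0(\rho)-U_0(r)$ from \eqref{newt}, we obtain $M_1\le1+CM_2^q$. Similarly $M_2\le1+CM_1^p$. Since $pq<1$, both numbers are bounded independently of $r$. Consequently
\begin{equation}\label{rev}
\int_{B_r}aU_0^{p+1}\le Cr^{N+\alpha}U_0(r)^{p+1},\qquad \int_{B_r}bV_0^{q+1}\le Cr^{N+\beta}V_0(r)^{q+1}.
\end{equation}

\medbreak
{\it Step 2} -- We claim that
\begin{equation}\label{tight}
\int_\Omega(Uf_n+Vg_n)\le C\eps_n.
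\end{equation}
By \eqref{doub} and interior estimates, every solution satisfies $|\nabla u|\le CU_0/|x|$ and $|\nabla v|\le CV_0/|x|$ near $0$. In the Pohozaev identity \cite{Mit} on $\Omega\setminus B_r$, the terms on $\partial B_r$ are then $O(r^{N-2}U_0(r)V_0(r))=o(1)$. Hence
\[
(\sigma_1+\sigma_2-N+2)\int_\Omega a|u|^{p+1}=\int_{\partial\Omega}(x\cdot\nu)\,u_\nu v_\nu.
\]
We subtract the identities for $(U,V)$ and $(u_n,v_n)$, and use $\int_{\partial\Omega}|\partial_\nu Kg_n|=\int_\Omega g_n$ and its analogue for $f_n$. This gives
\begin{equation}\label{gap}
\int_\Omega a(U^{p+1}-|u_n|^{p+1})=\int_\Omega b(V^{q+1}-|v_n|^{q+1})\le C\eps_n.
\end{equation}
Let $x_n\in\Omega\setminus\{0\}$ be a zero of $u_n$ with largest modulus $r_n$. By \eqref{ratio}, $r_n\to0$. The gradient bound gives $|u_n|\le U/2$ in $B_{cr_n}(x_n)$. So \eqref{gap} implies $r_n^{N+\alpha}U_0(r_n)^{p+1}\le C\eps_n$, and then $\int_{B_{r_n}}aU^{p+1}\le C\eps_n$ by \eqref{rev}. Outside $B_{r_n}$ we have $0\le u_n\le U$, so that $U^p(U-u_n)\le U^{p+1}-u_n^{p+1}$. Therefore
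\[
\int_\Omega Vg_n=\int_\Omega aU^p(U-u_n)\le C\eps_n.
\]
The same argument for $v_n$ completes the proof of \eqref{tight}.

\medbreak
{\it Conclusion} -- The operator $K$ is compact from $L^1(\Omega)$ to $W^{1,m}_0(\Omega)$ for $1<m<N/(N-1)$. Along a subsequence, $Kg_n/\eps_n\to\xi$ and $Kf_n/\eps_n\to\eta$ in this space. Since $U\ge c\operatorname{dist}(\cdot,\partial\Omega)$, Hardy's inequality gives $(1-u_n/U)/\eps_n\to\xi/U$ in $L^1(\Omega)$, and similarly for $v_n$. By \eqref{ratio},
\[
f_n/\eps_n\to f:=paU^{p-1}\xi,\qquad g_n/\eps_n\to g:=qbV^{q-1}\eta
\]
in $L^1(\Omega\setminus B_r)$ for each $r>0$. By \eqref{infty} and \eqref{tight}, the convergence holds in $L^1(\Omega)$. Thus $\xi=Kg$, $\eta=Kf$, $\int_\Omega(f+g)=1$, and $\int_\Omega(Uf+Vg)<\infty$. However,
\[
\int_\Omega Uf=p\int_\Omega aU^pKg=p\int_\Omega Vg=pq\int_\Omega bV^qKf=pq\int_\Omega Uf.
\]
This forces $f=g=0$, a contradiction.
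\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
If $y_1,y_2\ge0$ are nonzero and have disjoint supports, the segment from $-y_1$ to $y_2$ is admissible. By Proposition \ref{path}, sign-changing critical points exist. By Lemma \ref{iter}, a maximizing sequence for $Q_{\rm nod}$ in $S$ has a subsequence converging to a critical point. This point changes sign by Proposition \ref{iso}.
\end{proof}

\section{Foliated Schwarz symmetry in the subcritical range}\label{s3}

Let $\Omega$ be a radial domain. We use polarization, as in \cite{BWW,BMRT,Brock}. Given a half-space $H=\{x\cdot n>0\}$, let $\sigma$ be the reflection in $\partial H$, and put $y^\sharp=y-y\circ\sigma$ on $\Omega\cap H$. The polarization $y_H$ equals $\max\{y,y\circ\sigma\}$ in $H$ and $\min\{y,y\circ\sigma\}$ outside $H$. It has the same even part as $y$, and $(y_H)^\sharp=|y^\sharp|$. The map $y\mapsto y_H$ is continuous and norm preserving on $X$ and on $Y^*$.

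The kernel $G_H(x,x')=G(x,x')-G(x,\sigma x')$ is the Green function of the connected set $\Omega\cap H$. Hence it is positive, and
\begin{equation}\label{odd}
(Ky)^\sharp(x)=\int_{\Omega\cap H}G_H(x,x')\,y^\sharp(x')\,dx'.
\end{equation}

\begin{lemma}\label{pol}
For $y\in X\setminus\{0\}$ we have $Q(y_H)\ge Q(y)$. The inequality is strict if $y^\sharp$ changes sign.
\end{lemma}
\begin{proof}
Let $w=a(Ky)^p$, so that $\int_\Omega wKy=\|w\|_{Y^*}\|Ky\|_Y$. Splitting into even and odd parts, we find
\[
\int_\Omega(w_HKy_H-wKy)=\frac12\iint_{(\Omega\cap H)^2}G_H(x,x')\big(|w^\sharp(x)y^\sharp(x')|-w^\sharp(x)y^\sharp(x')\big)\ge0.
\]
If $y^\sharp$ changes sign, then $w^\sharp\not\equiv0$ by \eqref{odd}, and the integral is positive. We conclude by H\"older's inequality.
\end{proof}

\begin{proposition}\label{good}
Let $z$ be a nonradial sign-changing critical point with $Q(z)=Q_{\rm nod}$. There is an admissible path through $z$ such that $Q>Q(z)$ at all its other points.
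\end{proposition}
\begin{proof}
{\it Case 1} -- $pq\ge1$. We use a homogeneous version of the fibering in \cite[Section 2]{BMRT}. Let $\|z\|=1$, and let $w=a(Kz)^p/Q(z)^p$, a sign-changing unit vector of $Y^*$. For $i,j\in\{+,-\}$ put $k_{ij}=Q(z)^{-1}\int_\Omega w^iKz^j>0$. Let $A_\pm=\|w^\pm\|_{Y^*}^{(p+1)/p}$ and $B_\pm=\|z^\pm\|^{(q+1)/q}$. Testing the equations $Kz=Q(z)(w/a)^{1/p}$ and $Kw=Q(z)(z/b)^{1/q}$ with $w^\pm$ and $z^\pm$ gives
\[
A_\pm=k_{\pm\pm}-k_{\pm\mp},\qquad B_\pm=k_{\pm\pm}-k_{\mp\pm}.
\]
Let $\vartheta=1/(q+1)$. For $t\in[0,1]$ and $s=1-t$, define
\[
z_t=t^{1-\vartheta}z^+-s^{1-\vartheta}z^-,\qquad w_t=t^\vartheta w^+-s^\vartheta w^-.
\]
For $t\ne1/2$, two applications of Young's inequality yield
\begin{align*}
\frac1{Q(z)}\int_\Omega w_tKz_t&=tk_{++}+sk_{--}-t^\vartheta s^{1-\vartheta}k_{+-}-s^\vartheta t^{1-\vartheta}k_{-+}\\
&>\vartheta(tA_++sA_-)+(1-\vartheta)(tB_++sB_-)\\
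&\ge(tA_++sA_-)^\vartheta(tB_++sB_-)^{1-\vartheta}\ge\|w_t\|_{Y^*}\|z_t\|.
\end{align*}
The last step is Jensen's inequality, which applies because $A_++A_-=1$ and $\vartheta(p+1)/p\le1$. Thus $Q(z_t)>Q(z)$, and $t\mapsto2^{1-\vartheta}z_t$ is the desired path.

\medbreak
{\it Case 2} -- $pq<1$. We normalize so that $Tz=z$, and introduce
\[
J(y)=\frac q{q+1}\|y\|^{\frac{q+1}q}-\frac1{p+1}\|Ky\|_Y^{p+1},\qquad \Gamma y=(y/b)^{1/q}.
\]
Then $J'(y)h=\int_\Omega(\Gamma y-\Gamma Ty)h$, and $J=E$ at fixed points. Moreover $\min_{t>0}J(ty)=\kappa Q(y)^{-1/\kappa}$ for $y\neq0$. By \eqref{EQ}, the inequality $J(y)<J(z)=c_{\rm nod}<0$ implies $y\ne0$ and $Q(y)>Q(z)$. It is therefore enough to join $z$ to a nonnegative function by a path on which $J<J(z)$ except at the initial point. The other half of the path is obtained by applying this to $-z$.

If we replace the concave part of $J$ by its linearization at $y$, we get a strictly convex majorant of $J$ which agrees with $J$ at $y$ and is minimal at $Ty$. Hence
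\begin{equation}\label{desc}
J(y+s(Ty-y))<J(y)\qquad\text{if }0<s\le1\text{ and }Ty\ne y.
\end{equation}
For $t\in[0,1]$ and $x\ne0$ define
\[
z_t(x)=\max\{z(x'):\ |x'|=|x|,\ \angle(x,x')\le t\}.
\]
This is the maximum of $z(Rx)$ over the rotations $R$ which move every vector by an angle at most $t$. Each $z\circ R$ is a fixed point of $T$, so $z_t\le Tz_t$ and $|z_t|\le Z$. The function $z_t(x)$ is continuous in $(t,x)$ and nondecreasing in $t$. By dominated convergence, $t\mapsto z_t$ is continuous in $X$.

We claim that $J(z_t)\le J(z)$. If $y\le Ty$ and $y\le y'$, then on the segment $[y,y']$ we have $\Gamma-\Gamma T\le\Gamma y'-\Gamma y$. Therefore
\[
J(y')-J(y)\le\int_\Omega(\Gamma y'-\Gamma y)(y'-y).
\]
We sum over a partition $0=t_0<\dots<t_k=t$ and use $|\Gamma z_t|\le V$ to get
\[
J(z_t)-J(z)\le2\int_\Omega V\max_i\,(z_{t_{i+1}}-z_{t_i}).
\]
Since $VZ$ is integrable, the right hand side tends to $0$ with the mesh. This proves the claim.

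Next, $Tz_t\ne z_t$ for $t>0$. Indeed $z_t\not\equiv z$, for otherwise $z$ would be locally constant on each sphere, hence radial. If $z_t\ge z$ were a fixed point, the positivity of $G$ would then give $z_t>z$ throughout $\Omega\setminus\{0\}$. But $z_t=z$ wherever $z$ attains its maximum over a sphere.

By \eqref{desc}, the path $t\mapsto Tz_t$ starts at $z$ and satisfies $J(Tz_t)<J(z)$ for $t>0$. We continue it by the polygonal line through the points $T^nz_t$, $n\ge1$, with $t=1$. By Lemma \ref{sub} and \eqref{desc}, this line converges to a fixed point $y\ge z$, and $J<J(z)$ on its closure. Since $J(y)<c_{\rm nod}$, $y$ does not change sign. Since $z^+\ne0$, we have $y\ge0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Let $z$ be the critical point associated with a least energy nodal solution $(u,v)$. If $z$ is radial, so are $u$ and $v$. Otherwise take the path of Proposition \ref{good}. If $z^\sharp$ changed sign for some $H$, then by Lemma \ref{pol} the polarized path would be admissible with $\min Q>Q_{\rm nod}$. This contradicts Proposition \ref{path}. So $z^\sharp$ has one sign for every $H$.

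Let $e=\int_\Omega xz\,dx$. For $H=\{x\cdot n>0\}$ we have $e\cdot n=\int_{\Omega\cap H}(x\cdot n)z^\sharp$. As $z$ is not radial, $z^\sharp\not\equiv0$ for some $H$, so $e\ne0$. Moreover, whenever $e\cdot n>0$ we have $z^\sharp\ge0$ and $z^\sharp\not\equiv0$. Applying \eqref{odd} twice, we get $u^\sharp>0$ and $v^\sharp>0$.

If $|x|=|x'|$ and $x\cdot e>x'\cdot e$, the choice $n=x-x'$ gives $u(x)>u(x')$ and $v(x)>v(x')$. By continuity, $u$ and $v$ depend only on $|x|$ and $x\cdot e$.
\end{proof}

\section{Existence on the critical hyperbola}\label{s4}

In the rest of the paper $N\ge3$, $\Omega$ is a radial domain, the weights are bounded and $\kappa\ge2/N$. Exchanging the equations if necessary, we assume $p\ge q$, so that $p>1$. We write $d=\operatorname{dist}(\cdot,\partial\Omega)$ and
\[
\cA=a|u|^{p+1},\quad \cB=b|v|^{q+1},\quad \cE=\cA+\cB,\quad \omega=\frac N2\Big(\frac1{p+1}-\frac1{q+1}\Big).
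\]
Condition \eqref{thr} then reads
\begin{equation}\label{thr2}
\frac\alpha{p+1}+\omega>0,\qquad \frac\beta{q+1}-\omega>0.
\end{equation}

Let $(u,v)$ be a classical solution and $F$ a $C^1$ vector field. Multiplying the equations by $F\cdot\nabla v$ and $F\cdot\nabla u$ gives the Rellich type identity (cf.\ \cite{Mit})
\begin{multline}\label{rel}
\int_\Omega\Big[(DF+DF^T)\nabla u\cdot\nabla v-\operatorname{div}F\Big(\nabla u\cdot\nabla v-\frac\cA{p+1}-\frac\cB{q+1}\Big)\\
+\frac{F\cdot x}{|x|^2}\Big(\frac{\alpha\cA}{p+1}+\frac{\beta\cB}{q+1}\Big)\Big]=\int_{\partial\Omega}(F\cdot\nu)u_\nu v_\nu.
\end{multline}
Following the idea of Kazdan and Warner \cite{KW}, we use the conformal field
\[
\Xi(x)=x_1x-\tfrac12(1+|x|^2)e_1.
\]
It vanishes at $e_1$ and satisfies $D\Xi+D\Xi^T=2x_1I$ and $\Xi\cdot x=\frac12x_1(|x|^2-1)$. In particular it is tangent to the unit sphere. The system is not conformally invariant, and the constant $\omega$ below measures the defect in the critical case.

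\begin{lemma}\label{ident}
Let $(u,v)$ be a classical solution, $\chi,\varphi\in C^2(\overline\Omega)$ and $\psi=\chi x_1$. Then
\begin{multline}\label{KW}
\int_\Omega\psi\Big[\frac{1-|x|^2}{2|x|^2}\Big(\frac{\alpha\cA}{p+1}+\frac{\beta\cB}{q+1}\Big)+\frac{N\kappa-2}2\,\cE\Big]+\int_{\partial\Omega}\chi(\Xi\cdot\nu)u_\nu v_\nu\\
=\omega\int_\Omega\psi(\cA-\cB)+\mathcal R,
\end{multline}
where $|\mathcal R|\le C_N\int_\Omega\big[|\Xi||\nabla\chi|(|\nabla u||\nabla v|+\cE)+|uv\Delta\psi|\big]$. Moreover
\begin{equation}\label{green}
\int_\Omega\varphi(\cA-\cB)=\int_\Omega(2u\nabla\varphi\cdot\nabla v+uv\Delta\varphi).
\end{equation}
\end{lemma}
\begin{proof}
For \eqref{KW}, take $F=\chi\Xi$ in \eqref{rel} and use $2\nabla u\cdot\nabla v=\cE+\Delta(uv)$. For \eqref{green}, use $\cA-\cB=\Delta(uv)-2\operatorname{div}(u\nabla v)$.
\end{proof}

We recall Widman's estimates \cite{Wid}:
\begin{equation}\label{wid}
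|\nabla_xG(x,y)|+\frac{G(x,y)}{d(x)}\le Ck(x,y),\qquad k(x,y):=\frac{\min\{|x-y|,d(y)\}}{|x-y|^N}.
\end{equation}
We also use that $\int_{\Omega\cap B_r(x)}d^{-t}\le C_tr^{N-t}$ for $0<t<1$ and all $x,r$.

\begin{lemma}\label{schur}
For bounded functions $f,h$,
\[
\int_\Omega|f|\Big(|\nabla Kh|+\frac{|Kh|}d\Big)\le C(\Omega,p)\int_\Omega d\,\big(|f|^{p+1}+|h|^{\frac{p+1}p}\big).
\]
\end{lemma}
\begin{proof}
Fix $1<s<\min\{2,p\}$, so that $s-1$ and $s/p$ lie in $(0,1)$. Then
\[
\int_\Omega k(x,y)d(y)^{-s}dy\le Cd(x)^{1-s},\qquad \int_\Omega k(x,y)d(x)^{-s/p}dx\le Cd(y)^{1-s/p}.
\]
For the first bound, use $k\le|x-y|^{1-N}$ in $B_{d(x)/2}(x)$, and $k\le d(y)|x-y|^{-N}$ on the dyadic shells around this ball. For the second, do the same with $B_{d(y)/2}(y)$. It remains to multiply Young's inequality
\[
|f(x)h(y)|\le|f(x)|^{p+1}\Big(\frac{d(x)}{d(y)}\Big)^s+|h(y)|^{\frac{p+1}p}\Big(\frac{d(y)}{d(x)}\Big)^{s/p}
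\]
by $k(x,y)$ and integrate.
\end{proof}

For the rest of this section $\kappa=2/N$. By Sobolev's inequality, $K$ is bounded from $X$ to $L^{p+1}(\Omega)$ and from $Y^*$ to $L^{q+1}(\Omega)$. We extend solutions by zero and set $W=|u|^{p+1}+|v|^{q+1}$. A bound on $E$ thus gives a bound on $\int W$.

\begin{lemma}\label{reg}
Solutions are classical. There are $\eps_0,C>0$ such that, if a solution satisfies $\int_{B_\rho(x)}W\le\eps_0$, then
\[
W(x)\le C\rho^{-N}\int_{B_\rho(x)}W\qquad\text{and}\qquad W(x)\le C\rho^{-N-1}\int_{B_\rho(x)}d\,W.
\]
\end{lemma}
\begin{proof}
By Kato's inequality, $-\Delta|u|\le b|v|^q$ in $\R^N$. Write $B_r=B_r(x)$ and let $P_r$ be the Newton potential of $b|v|^q1_{B_r}$. Then $h=(|u|-P_r)^+$ is subharmonic in $B_r$, and $h\le|u|\le h+P_r$. The mean value and Hardy--Littlewood--Sobolev inequalities give, for $\vartheta\le1/2$,
\begin{equation}\label{dec}
\|u\|_{L^{p+1}(B_{\vartheta r})}\le C\vartheta^{\frac N{p+1}}\|u\|_{L^{p+1}(B_r)}+C\Big(\sup_{\Omega\cap B_r}b\Big)\|v\|^q_{L^{q+1}(B_r)}.
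\end{equation}
There is a similar inequality for $v$.

These arguments are invariant under the critical scaling, so we let $\rho=1$. The function $m(r)=\int_{B_r}W$ satisfies $m(\vartheta r)\le C(\vartheta^N+\eps_0^\kappa)m(r)$ for $r\le1$. Choosing $\vartheta$ and then $\eps_0$ small, we get $m(r)\le Cr^{N-1}m(1)$. Hence $\int_{B_r}|v|^q\le Cr^{N-1}m(1)^{q/(q+1)}$, and so $P_1(x)\le Cm(1)^{q/(q+1)}\le Cm(1)^{1/(p+1)}$. It follows that $|u(x)|\le Cm(1)^{1/(p+1)}$, and likewise for $v$. This gives the first estimate for a.e.\ $x$. Solutions are therefore bounded and classical, and the estimate holds everywhere.

Now let $y\in B_\rho(x)$ maximize $(\rho-|y-x|)^{N+1}W(y)$, and put $r=(\rho-|y-x|)/2$. Then $W\le2^{N+1}W(y)$ in $B_r(y)$. Apply the first estimate in $B_r(y)$, and split the integral according to whether $d<\eps r$ or not. This gives
\[
W(y)\le C\eps W(y)+C\eps^{-1}r^{-N-1}\int_{B_\rho(x)}d\,W.
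\]
For small $\eps$ we obtain the second estimate.
\end{proof}

\begin{lemma}\label{symm}
Let $\alpha>0$. Let $\mathcal G=O(N)$, or $\mathcal G=O(2)\times O(N-2)$ with $N\ge4$. Then Proposition \ref{path} holds for admissible paths of $\mathcal G$-invariant functions.
\end{lemma}
\begin{proof}
Since $T$ preserves invariance, we only need $K:X\to Y$ to be compact on invariant functions. Let $z_n\rightharpoonup0$ be invariant. Then $Kz_n\rightharpoonup0$ in $W_0^{1,s}(\Omega)$, where $\frac1s=\frac1{p+1}+\frac1N$. By Lions' lemma \cite[Lemma I.1]{Lions}, every weak limit of the measures $|Kz_n|^{p+1}dx$ is purely atomic. Such a limit is finite and invariant, and all orbits except $\{0\}$ are infinite. So it is carried by the origin, where $a$ vanishes.
\end{proof}

The next proof applies a Pohozaev identity with a cut-off placed in a shell of small energy, a device due to Devillanova and Solimini \cite{DS}. We combine it with an iteration over scales, so that no information about the blow-up profiles is needed.

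\begin{proposition}\label{bound}
Under the assumptions of Theorem \ref{thm3}, every sequence of solutions $(u_n,v_n)$ with bounded energy has a uniformly bounded subsequence.
\end{proposition}
\begin{proof}
Note that $\alpha>0$, since $p\ge q$. Along a subsequence, $(u_n,v_n)$ converges weakly and a.e.\ to a solution $(u_\infty,v_\infty)$, and $|u_n|^{p+1}dx\rightharpoonup\mu_1$, $|v_n|^{q+1}dx\rightharpoonup\mu_2$. Let $\mathcal S$ be the finite set of atoms of $\mu_1+\mu_2$ with mass at least $\eps_0$. By Lemma \ref{reg}, the convergence holds in $C^1_{\rm loc}(\overline\Omega\setminus\mathcal S)$.

\medbreak
{\it Step 1} -- $\mathcal S\subset\partial\Omega$. Suppose that $x_0\in\mathcal S\cap\Omega$, and let $m_i=\mu_i(\{x_0\})$. Letting $n\to\infty$, $\vartheta\to0$ and $r\to0$ in \eqref{dec} and in its analogue, we find
\[
m_1^{1/(p+1)}\le Cb(x_0)m_2^{q/(q+1)},\qquad m_2^{1/(q+1)}\le Ca(x_0)m_1^{p/(p+1)}.
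\]
Thus $m_1,m_2>0$ and $x_0\ne0$. Take $F=\zeta x_0$ in \eqref{rel}, where $\zeta$ is a cut-off with small support which equals $1$ near $x_0$. Pass to the limit and subtract the identity for $(u_\infty,v_\infty)$. What remains is
\[
\frac{\alpha\,a(x_0)m_1}{p+1}+\frac{\beta\,b(x_0)m_2}{q+1}=0,
\]
a contradiction. As a consequence, $d\,W_n\to d\,W_\infty$ in $L^1(\Omega)$.

\medbreak
{\it Step 2} -- An estimate at the boundary. Let $\gamma=1+N/2$. Since $q>2/(N-2)$, we can fix $0<\delta<\frac{N-2}2-\frac1q$. We drop the index $n$. For $\xi\in\partial\Omega$ we write $B_\rho=B_\rho(\xi)$ and
\[
\Phi(\rho)=\rho^\delta\int_\Omega\frac{d(x)W(x)}{(\rho+|x-\xi|)^{\gamma+\delta}}\,dx.
\]
We claim that, if $\rho$ is small and $\Phi=\Phi(\rho)\le1$, then
\begin{equation}\label{key}
\int_{B_\rho}d\,W\le C(\rho+\Phi^\kappa)\,\rho^\gamma\Phi,
\end{equation}
uniformly in $n$ and $\xi$. After a rotation, a dilation and a multiplication of $u,v$ by constants, we may assume that $\xi=e_1$. Then $1-|x|=\pm d$ near $\xi$, with a fixed sign.

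Put $\Lambda=\rho^{-N/2}\Phi$ and $\tau=\rho^2\Lambda^\kappa=\rho\Phi^\kappa\le1$. Then $\int_{B_{4\rho}}d\,W\le C\rho^\gamma\Phi=C\rho^{N+1}\Lambda$. Since $q(N-\gamma-\delta)>1$, H\"older's inequality gives
\begin{equation}\label{tail}
\int_\Omega\frac{d\,|v|^q}{(\rho+|x-\xi|)^N}\le C\big(\rho^{-\delta}\Phi\big)^{\frac q{q+1}}\rho^{\frac{1-q(N-\gamma-\delta)}{q+1}}=C\rho\Lambda^{\frac q{q+1}}.
\end{equation}
The same holds with $u,p$ in place of $v,q$. By \eqref{wid} and the symmetry of $G$,
\[
\int_{B_{2\rho}}G(x,y)\,dx\le C\rho^{N+1}d(y)(\rho+|y-\xi|)^{-N}.
\]
Therefore $\rho^{-N}\int_{B_{2\rho}}|u|\le C\rho^2\Lambda^{q/(q+1)}$, and similarly for $v$.

Divide $B_{2\rho}\setminus B_\rho$ into $j$ concentric shells of equal width, where $j\ge\eps_0^{-1}\sup_n\int W_n$ is fixed. In one of them $\int W\le\eps_0$. By Lemma \ref{reg}, $W\le C\Lambda$ in the middle half of that shell. Let $\Sigma$ be its middle quarter. Linear elliptic estimates up to the boundary give, in $\Sigma$,
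\[
|u|+\rho|\nabla u|\le C\rho^2\Lambda^{\frac q{q+1}}=C\tau\Lambda^{\frac1{p+1}},\qquad |v|+\rho|\nabla v|\le C\rho^2\Lambda^{\frac p{p+1}}=C\tau\Lambda^{\frac1{q+1}}.
\]
Hence
\begin{equation}\label{shell}
\int_\Sigma\Big[\Big(|\nabla u|+\frac{|u|}\rho\Big)\Big(|\nabla v|+\frac{|v|}\rho\Big)+W\Big]\le C\rho^N\tau\Lambda=C\rho^\gamma\Phi^{1+\kappa}.
\end{equation}

We also have
\begin{equation}\label{mixed}
\int_{B_{2\rho}}|u|\Big(|\nabla v|+\frac{|v|}d\Big)\le C\rho^\gamma\Phi.
\end{equation}
To see this, write $v=K(au^p1_{B_{4\rho}})+\tilde v$. The first term is handled by Lemma \ref{schur}. By \eqref{wid} and \eqref{tail}, $|\nabla\tilde v|+|\tilde v|/d\le C\rho\Lambda^{p/(p+1)}$ in $B_{2\rho}$. Finally,
\[
\int_{B_{2\rho}}|u|\le\Big(\int_{B_{2\rho}}d\,W\Big)^{\frac1{p+1}}\Big(\int_{\Omega\cap B_{2\rho}}d^{-1/p}\Big)^{\frac p{p+1}}\le C\rho^N\Lambda^{\frac1{p+1}}.
\]

Now use \eqref{KW} with a cut-off $\chi\ge0$ which equals $1$ in $B_\rho$, vanishes outside $B_{2\rho}$, and has $\nabla\chi$ supported in $\Sigma$, with $|D^i\chi|\le C\rho^{-i}$. The boundary integral vanishes. Since $|\Xi|\le C\rho$ in $B_{2\rho}$, the remainder $\mathcal R$ is controlled by \eqref{shell}. On the right hand side write $x_1=(1-|x|+x_1)-(1-|x|)$, and set $\varphi=\chi(1-|x|+x_1)$. We obtain
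\begin{multline*}
\int_\Omega\chi(1-|x|)\Big[\Big(\frac\alpha{p+1}+\omega+O(\rho)\Big)\cA+\Big(\frac\beta{q+1}-\omega+O(\rho)\Big)\cB\Big]\\
=\omega\int_\Omega\varphi(\cA-\cB)+\mathcal R.
\end{multline*}
By \eqref{thr2}, the modulus of the left hand side is at least $c\int_{B_\rho}d\,W$. Outside $\Sigma$ we have $|\nabla\varphi|\le C\rho$ and $|\Delta\varphi|\le C\rho/d$. So \eqref{green}, \eqref{shell} and \eqref{mixed} bound the right hand side by $C(\rho+\Phi^\kappa)\rho^\gamma\Phi$. This proves \eqref{key}.

\medbreak
{\it Step 3} -- Iteration. Fix $\vartheta\in(0,1)$ with $2^{\gamma+\delta}\vartheta^\delta=1/2$. Splitting the integral at $\partial B_\rho$ gives
\[
\Phi(\vartheta\rho)\le\tfrac12\Phi(\rho)+(\vartheta\rho)^{-\gamma}\int_{B_\rho}d\,W.
\]
By \eqref{key}, there is $\eta>0$ such that $\rho\le\eta$ and $\Phi(\rho)\le\eta$ imply $\Phi(\vartheta\rho)\le\eta$. For the bounded function $W_\infty$ we have $\Phi(\rho)\le C\rho^\delta$. By Step 1, there is thus $\rho_0\le\eta$ such that $\Phi(\rho_0)\le\eta$ for all $\xi$ and all large $n$. By induction,
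\begin{equation}\label{morrey}
\int_{B_\rho(\xi)}d\,W_n\le C\rho^\gamma\qquad\text{for all }\xi\in\partial\Omega,\ \rho\le\rho_0\text{ and large }n.
\end{equation}

\medbreak
{\it Conclusion} -- Suppose that $\max W_n=W_n(x_n)=r_n^{-N}\to\infty$ along a subsequence. By Step 1, $d_n=d(x_n)\to0$. Elliptic estimates give $|\nabla u_n|\le Cr_n^{-1-N/(p+1)}$ and $|\nabla v_n|\le Cr_n^{-1-N/(q+1)}$. Hence, for some $c>0$, we have $d_n\ge2cr_n$ and $W_n\ge cr_n^{-N}$ in $B_{cr_n}(x_n)$. Apply \eqref{morrey} with $\rho=2d_n$ at the boundary point nearest to $x_n$. It gives $d_n\le Cd_n^\gamma$, which is impossible because $\gamma>1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
Compactness follows from Proposition \ref{bound} and elliptic estimates. Nodal solutions exist by Lemma \ref{symm} with $\mathcal G=O(N)$. By \eqref{neg} and $pq>1$, they all satisfy $\|z^\pm\|\ge c>0$. So a minimizing sequence for $c_{\rm nod}$ has a subsequence which converges to a nodal solution.
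\end{proof}

\section{Breaking of the foliated Schwarz symmetry}\label{s5}

We work in situation i) or ii) of Theorem \ref{thm4}, with $\ell$ small. Constants do not depend on $\ell$. In both cases the nonlinearity acts in a layer of thickness about $\ell$. We show that a foliated Schwarz symmetric solution has at least the energy needed to fill this layer, whereas some nodal solutions live in a small part of it.

\begin{proposition}\label{low}
Every nontrivial solution with a foliated Schwarz symmetric component satisfies $E(u,v)\ge c\,\ell^{1-2/\kappa}$.
\end{proposition}
\begin{proof}
By \eqref{odd}, both components are foliated Schwarz symmetric with respect to the same vector, say $e_1$. Let $\varrho=d/\ell$ in case i), and $\varrho=1$ in case ii). Put
\[
M=\int_\Omega\min\{1,\varrho\}\cE,\qquad M'=\int_\Omega\varrho\,\cE,\qquad \Lambda=\frac M\ell,\qquad \tau=\ell^2\Lambda^\kappa.
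\]
Since $E\ge\kappa M/2$, it suffices to prove that $\tau\ge c$. We may assume $\tau\le1$. Set
\[
u_*=\ell^2\Lambda^{\frac q{q+1}}=\tau\Lambda^{\frac1{p+1}},\qquad v_*=\ell^2\Lambda^{\frac p{p+1}}=\tau\Lambda^{\frac1{q+1}},
\]
so that $u_*v_*/\ell=\tau M$.

\medbreak
{\it Step 1} -- Estimates away from the axis. The mean of $G(\cdot,y)$ over a sphere centred at $0$ is at most $g(y)$, where $g(y)=G(0,y)\le Cd(y)|y|^{2-N}$ in case i), and $g=C\ell$ in case ii). In both cases $\int_\Omega g^{q+1}\min\{1,\varrho\}^{-q}b\le C\ell^{q+2}$. By H\"older's inequality, all spherical means of $|u|$ are at most $\int_\Omega g\,b|v|^q\le Cu_*$. The same holds for $v$ and $v_*$.

Let $\Sigma_\delta=\{x\in\Omega:\delta<\theta<\pi-\delta\}$, where $0<\delta\le\pi/4$. By monotonicity in $\theta$,
\[
|u|\le C_\delta u_*,\qquad |v|\le C_\delta v_*\qquad\text{in }\Sigma_{\delta/2}.
\]
Test the first equation with $\zeta^2u$, where $\zeta=|x|^{-1/2}\zeta_0(\theta)$ and $\zeta_0$ is a cut-off between $\Sigma_\delta$ and $\Sigma_{\delta/2}$. We have $\int_\Omega|\nabla\zeta|^2\le C_\delta$, because $N\ge4$ in case i). Also $\int_\Omega(1+\varrho)(a+b)/|x|\le C\ell$. Hence
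\[
\int_{\Sigma_\delta}\frac{|\nabla u|^2}{|x|}\le C_\delta(\ell v_*^qu_*+u_*^2)\le C_\delta\frac{u_*^2}\ell,
\]
and likewise for $v$. Altogether,
\begin{equation}\label{band}
\int_{\Sigma_\delta}\frac{(1+\varrho)\cE+|\nabla u||\nabla v|+|uv|}{|x|}+\int_{\Sigma_\delta\cap\{d<2\ell\}}\Big(\frac{|u||\nabla v|}\ell+\frac{|uv|}{\ell^2}\Big)\le C_\delta\tau M.
\end{equation}

\medbreak
{\it Step 2} -- The identity. We use \eqref{KW} with a smooth function $\chi=\chi(\theta)$ such that $|\chi|\le1$, $\psi=\chi x_1\ge0$, and $\chi=\operatorname{sign}x_1$ outside $\Sigma_{\pi/4}$. The functions $\nabla\chi$ and $\Delta\psi$ are $O(1/|x|)$ and vanish outside $\Sigma_{\pi/4}$. In particular the singularity at $0$ is harmless, as one sees by cutting off a small ball. By \eqref{band}, $|\mathcal R|\le C\tau M$. The first integrand in \eqref{KW} is nonnegative, and it is at least $c\varrho\cE$ outside $\Sigma_{\pi/4}$. Its integral is thus at least $cM'-C\tau M$.

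In case i) the boundary term vanishes. In case ii) we have $0\le\chi\,\Xi\cdot\nu\le C\ell$. On each boundary sphere, $-u_\nu$ and $-v_\nu$ are nonincreasing in $\theta$. So their negative parts on $\{x_1>0\}$, and their positive parts on $\{x_1<0\}$, are bounded by a constant times their $L^1$ norms. Therefore
\[
\ell\int_{\partial\Omega}(u_\nu v_\nu)^-\le C\ell\,\|u_\nu\|_{L^1(\partial\Omega)}\|v_\nu\|_{L^1(\partial\Omega)}\le C\ell\int_\Omega b|v|^q\int_\Omega a|u|^p\le C\tau M.
\]
Put $\phi=1-\psi$. Since $\int_\Omega(\cA-\cB)=0$, in both cases we obtain
\begin{equation}\label{main}
M'\le C\Big|\int_\Omega\phi(\cA-\cB)\Big|+C\tau M.
\end{equation}

\medbreak
{\it Step 3} -- We claim that
\begin{equation}\label{defect}
\Big|\int_\Omega\phi(\cA-\cB)\Big|\le C(\ell+\delta^2)M'+C_\delta\tau M,
\end{equation}
with $C$ independent of $\delta$. In case ii) this follows from \eqref{band}, as $|\phi|\le C\ell+\delta^2$ outside $\Sigma_\delta$.

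In case i) we have $0\le\phi\le d+\delta^2$ outside $\Sigma_\delta$. Let $\eta=\eta_0(d/\ell)$ be a cut-off which equals $1$ for $d\le\ell$ and $0$ for $d\ge2\ell$. Outside $\Sigma_\delta$ we have $(1-\eta)\phi\le(\ell+\delta^2)\varrho$. Together with \eqref{band}, this takes care of $(1-\eta)\phi$.

For $\varphi=\eta\phi$ we use \eqref{green}. The contribution of $\Sigma_\delta$ is controlled by \eqref{band}. Outside $\Sigma_\delta$ we have $|\nabla\varphi|+d|\Delta\varphi|\le C(\ell+\delta^2)/\ell$. Since $a\le1$ in $\Omega$ and $a\ge c$ on $\{d<2\ell\}$, Lemma \ref{schur} with $f=u1_{\{d<2\ell\}}$ and $h=au^p$ gives
\[
\int_{\{d<2\ell\}}|u|\Big(|\nabla v|+\frac{|v|}d\Big)\le C\int_\Omega d\,\cA\le C\ell M'.
\]
This proves \eqref{defect}.

\medbreak
{\it Conclusion} -- Fix $\delta$ small. For small $\ell$, \eqref{main} and \eqref{defect} give $0<M\le M'\le C\tau M$. Hence $\tau\ge c$.
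\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm4}}]
Let $y$ be smooth, with compact support of measure at most $C\mathcal V$ on which $a,b$ are comparable to $1$. Assume that $|y|+\ell^2|\Delta y|\le C$ and $\int y^2\ge c\mathcal V$. From $\int y^2=-\int\Delta y\,Ky\le\|\Delta y\|_{Y^*}\|Ky\|_Y$ we get
\begin{equation}\label{test}
Q(y)\ge c\,\ell^2\mathcal V^{-\kappa},\qquad\text{that is,}\qquad \kappa Q(y)^{-1/\kappa}\le C\mathcal V\ell^{-2/\kappa}.
\end{equation}
By \eqref{EQ} and Proposition \ref{low}, it is enough to find a nodal solution whose energy obeys this bound with $\mathcal V=o(\ell)$.

\medbreak
{\it Case i)} -- We use a symmetry of the type considered in \cite{BS}. Write $x=(x',x'')\in\R^2\times\R^{N-2}$. Take nonzero, nonnegative functions $\varphi_1,\varphi_2\in C_c^\infty((0,\infty)\times\R^{N-2})$, radial in the second variable and with disjoint supports. Let
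\[
y_i(x)=\varphi_i\big((1-|x'|)/\ell,\ x''/\ell\big).
\]
Along the segment from $-y_1$ to $y_2$, \eqref{test} holds with $\mathcal V=\ell^{N-1}$. Lemma \ref{symm} gives the required nodal solution. Explicitly, $c_{\rm nod}\le C\alpha$, whereas foliated Schwarz symmetric solutions have energy at least $c\,\alpha^{N-1}$.

\medbreak
{\it Case ii)} -- We first find a positive solution in $\Omega^+=\{1<|x|<e^\ell\}$, using the invariant cone of Boscaggin, Colasuonno, Noris and Weth \cite{BCNW}. Here $X,Y,K,Q,T$ refer to $\Omega^+$. Let $\mathcal C\subset X$ be the closed convex cone of nonnegative functions of $|x|$ and $t=x_1/|x|$ which are even in $t$ and nonincreasing in $|t|$.

The operator $K$ preserves this cone. Indeed, $D=x_1\partial_2-x_2\partial_1$ commutes with $K$. For smooth $z\in\mathcal C$, the function $Dz=-x_2\partial_tz/|x|$ is odd in $x_1$ and in $x_2$, and nonnegative in $\{x_1,x_2>0\}$. By the maximum principle in this region, the same holds for $DKz$. The general case follows by density.

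For $z\in\mathcal C$, the restriction of $Kz$ to $\{|t|<1/2\}$ is a $W^{2,(q+1)/q}$ function of two variables, and is therefore bounded. By monotonicity, $\|Kz\|_\infty\le C_\ell\|z\|$. Consequently $T\mathcal C\subset\mathcal C$, and $K:\mathcal C\to Y$ turns weak into strong convergence. So $Q$ attains its maximum on $\mathcal C\cap S$. By \eqref{chain} the maximizer is a critical point, and it yields a bounded positive solution $(u,v)$ in $\Omega^+$.

Choose a bump function $\varphi\in C_c^\infty((0,1)\times(-1,1))$ such that $y=\varphi(\ell^{-1}\log|x|,\ t/\ell)$ belongs to $\mathcal C$. Then \eqref{test} holds with $\mathcal V=\ell^2$, so the energy of $(u,v)$ is at most $C\ell^{2-2/\kappa}$.

For our values of $\alpha$ and $\beta$, the Kelvin transform $u\mapsto|x|^{2-N}u(x/|x|^2)$, applied to both components, preserves the system and the integral $\int a|u|^{p+1}$. We extend $u$ and $v$ to $\{e^{-\ell}<|x|<1\}$ by minus their Kelvin transforms. The extensions are $C^1$ across the unit sphere. They form a classical nodal solution in $\Omega$, with twice the energy of $(u,v)$.
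\end{proof}

\end{document}
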